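\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Sturm Bound for a $q$-Analogue of Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a linear combination of $q$-analogues of multiple zeta values of weight at most $k$ vanishes identically as soon as its first $C\cdot 12^{k}$ Fourier coefficients vanish, where $C$ is an effective absolute constant. The number of coefficients needed is also bounded by a fixed power of the dimension of the space, which is optimal up to the exponent. Hence all linear relations of a given weight can be computed, unconditionally, in time polynomial in the number of indices. The proof rests on a valence inequality for holomorphic quantum modular forms. We also obtain a multiplicity estimate for polynomials in these series.
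\end{abstract}

\section{Introduction}

The purpose of this article is to give a finite criterion which decides every linear relation among $q$-analogues of multiple zeta values.

By an {\it index} we mean a sequence $\mathbf{k}=(k_1,\dots,k_\ell)$ of non-negative integers with $k_1\ge1$. Its {\it weight} is $\sum_i\max(k_i,1)$. The {\it $q$-analogue of multiple zeta values} ($q$MZV) attached to it is the power series
\begin{gather}\label{eq:def}
Z(\mathbf{k};q):=\sum_{n_1>\cdots>n_\ell>0}\ \prod_{i=1}^{\ell}\left(\frac{q^{n_i}}{1-q^{n_i}}\right)^{k_i}\in\mathbb{Z}[[q]].
\end{gather}
Let $\mathcal{Z}_{\le k}$ be the $\mathbb{Q}$-span of $1$ and the $q$MZVs of weight at most $k$, and let $d_k$ be its dimension. This is the space of series considered by Takeyama~\cite{T1}. It contains the modified $q$MZVs
\begin{gather*}
\bar\zeta_q(k_1,\dots,k_\ell)=\sum_{n_1>\cdots>n_\ell>0}\ \prod_{i=1}^{\ell}\frac{q^{(k_i-1)n_i}}{(1-q^{n_i})^{k_i}},\qquad k_1\ge2,\quad k_i\ge1,\quad \sum_i k_i\le k.
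\end{gather*}

The basic problem is to find all linear relations among these series. In~\cite{OT,T1} it is approached from two sides. The rank of a matrix of Fourier coefficients bounds the dimension from below, and a supply of proved relations bounds it from above. In~\cite{T1} the supply consists of the double shuffle relations and the resummation duality, and for the modified $q$MZVs the two bounds are found to meet up to weight~$7$.

Much has been learned since. Bachmann~\cite{Ba} conjectured that the harmonic product and the duality yield all relations, and Bachmann and K\"uhn~\cite{BK} proposed a formula for $d_k$, according to which it grows exponentially. Further families of relations are constructed in~\cite{BKM,H,HMW}. In~\cite{BKan} multiple Eisenstein series of different weights are shown to be linearly independent. None of these works proves a family of relations to be complete, or gives a test which is guaranteed to settle a relation observed numerically.

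For modular forms there is such a test. By the valence formula, a non-zero form of weight $k$ and level one vanishes at $q=0$ to order at most $k/12$. A bound of this kind is called a Sturm bound~\cite{S}. For quasimodular forms there are the multiplicity estimates of Nesterenko~\cite{N} and Pellarin~\cite{P} and the bounds of Craig~\cite{Cr}, who also discusses $q$MZVs. These results depend on modularity or on Ramanujan's differential equations. A general $q$MZV is not quasimodular, and we know of no published bound for $\mathcal{Z}_{\le k}$.

Write $\ord f$ for the order of vanishing of $f$ at $q=0$. Our main result (Theorem~\ref{thm:sturm} below) is that every non-zero $f\in\mathcal{Z}_{\le k}$ satisfies
\begin{gather}\label{eq:main}
\ord f\le C\min\big(12^{k},\ k^{2}d_k^{6}\big),
\end{gather}
where $C$ is an effectively computable absolute constant. Some non-zero $f\in\mathcal{Z}_{\le k}$ has order at least $d_k-1$, and $d_k>k$, so the best possible bound is determined up to a fixed power. It follows that the relations of weight at most $k$ form exactly the kernel of an explicit integer matrix whose size is polynomial in $2^k$. In particular, in each weight one can compute $d_k$ and decide whether a proposed list of relations is complete. We do not decide here whether any of the families above is complete in all weights, and our constant $C$ is too large for practical computation.

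The proof has two parts. First we show that $q$MZVs transform under $\tau\mapsto-1/\tau$, where $q=e^{2\pi i\tau}$, by a matrix which extends holomorphically across an interval of the positive real axis. This is the behaviour of Zagier's holomorphic quantum modular forms (see~\cite{GZ,GW}). For Eisenstein series it is classical~\cite{LZ,BC}. The second part, which is the main new ingredient, is a substitute for the valence formula. It applies to any power series with such a transformation law, and it depends polynomially on the number of terms in the law (Theorem~\ref{thm:valence}).

The plan of the paper is the following. In Section~\ref{sec:fact} we establish the transformation law, together with the estimates we need. In Section~\ref{sec:val} we prove the valence inequality. In Section~\ref{sec:rel} we deduce~\eqref{eq:main}. There we also prove a multiplicity estimate for polynomials in $q$ and $q$MZVs, and apply it to relations among the values at $q=1/p$.

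Throughout, $k\ge 1$ and $\e(z):=e^{2\pi iz}$. The letter $C$ denotes effectively computable positive absolute constants, which may change from line to line. The constants $C_k$ may depend on~$k$.

\section{Modular factorization}\label{sec:fact}

\subsection{Algebraic setup}

Let $\mathfrak{A}$ be the algebra of non-commutative formal power series over $\mathbb{C}$ in the letters $y_1,y_2,\dots$. The weight of a word $w=y_{k_1}\cdots y_{k_\ell}$ is $|w|:=k_1+\dots+k_\ell$. There are $2^k$ words of weight at most $k$, including the empty word $1$. The coefficient of a word $u$ in $a\in\mathfrak{A}$ is denoted by $a_u$. Analytic properties of $\mathfrak{A}$-valued functions are understood coefficientwise.

Set $Z(w;q):=Z(k_1,\dots,k_\ell;q)$ and $Z(1;q):=1$ for the empty word. Since $\sum_{n\ge1}|q|^n/(1-|q|^n)\le(1-|q|)^{-2}$, we have
\begin{gather}\label{eq:growth}
|Z(w;q)|\le(1-|q|)^{-2|w|},\qquad |q|<1.
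\end{gather}

We use the following theorem of Hirose, Maesaka and Watanabe~\cite{HMW}. The bound on the weight is stated in~\cite[Theorem~1.5]{vI}. The summands in these papers differ from those of~\eqref{eq:def} by a triangular change of basis which preserves the weight filtration.

\begin{theorem}[\cite{HMW}]\label{thm:HMW}
The series $Z(w;q)$ with $|w|\le k$ span $\mathcal{Z}_{\le k}$. In particular $d_k\le2^k$.
\end{theorem}

Define the sector
\begin{gather*}
\Sigma:=\{\tau\in\mathbb{C}:\ 0<|\tau|<1/2,\ |\arg\tau|<\pi/4\}.
\end{gather*}
The remainder of this section is devoted to the next theorem.

\begin{theorem}\label{thm:fact}
There are holomorphic functions $\Omega_{w,u}$ on $\Sigma$, indexed by the pairs of words with $|w|\le|u|$, which have the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] For $\tau\in\Sigma$ with $\Im\tau>0$,
\begin{gather*}
Z(u;\e(\tau))=\sum_{|w|\le|u|}\Omega_{w,u}(\tau)\,Z(w;\e(-1/\tau)).
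\end{gather*}
\item[$(2)$] $|\Omega_{w,u}(\tau)|\le2(C/|\tau|)^{2|u|}$ on $\Sigma$.
\item[$(3)$] For integers $0\le a\le k$, the functions $\Omega_{w,u}$ with $a<|w|\le|u|\le k$ span a complex vector space of dimension at most $k2^{k-a}$.
\end{enumerate}
\end{theorem}

The proof is a non-commutative version of the factorization of Faddeev's quantum dilogarithm~\cite{F}. We compare a series solution of a difference equation with a solution given by integrals.

\subsection{A difference equation}

The integrals in this subsection are of the kind used by Kato and Takeyama to deform multiple zeta values~\cite{KT,T2}; see also~\cite{R}.

Fix $\tau\in\Sigma$ and put $t:=\Re\tau$. Note that $t>|\tau|/\sqrt2$ and $\Re(1/\tau)>1$. We consider the strips
\begin{gather*}
U:=\{-t<\Re z<1\},\qquad S:=\{-t/2\le\Re z\le1-t/4\},\\
U':=\{0<\Re z<1\},\qquad S':=\{t/4\le\Re z\le1-t/4\}.
\end{gather*}
Call a holomorphic function on an open vertical strip {\it tame} if, for every $\alpha\in(0,1]$, it is $O(e^{-\alpha\Im z})$ on every closed substrip. Products and derivatives of tame functions are tame. Set
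\begin{gather*}
\|\psi\|_S:=\sup_{z\in S}|\psi(z)|e^{\Im z},\qquad(\Delta\psi)(z):=\psi(z-\tau)-\psi(z),
\end{gather*}
and define $\|\cdot\|_{S'}$ in the same way.

\begin{lemma}\label{lem:solve}
For a tame function $\phi$ on $U'$ there is a unique tame function $\psi$ on $U$ with $\Delta\psi=\phi$ on $U'$. It satisfies $\|\psi\|_S\le C|\tau|^{-1}\|\phi\|_{S'}$.
\end{lemma}

\begin{proof}
For $z\in U$ choose $c\in(0,1)$ with $\Re z<c<\Re z+t$, and set
\begin{gather}\label{eq:integral}
\psi(z):=\frac1\tau\int_{c-i\infty}^{c+i\infty}\frac{\phi(s)\,ds}{1-\e((s-z)/\tau)}.
\end{gather}
Suppose that $\theta t\le c-\Re z\le(1-\theta)t$ with $\theta>0$. Then $(s-z)/\tau$ has distance at least $\theta/\sqrt2$ from $\mathbb{Z}$. If $\Im(s-z)<0$, its imaginary part is at most $\Im(s-z)+1$. Hence
\begin{gather*}
\big|1-\e((s-z)/\tau)\big|^{-1}\le C(\theta)\min\big(1,e^{2\pi\Im(s-z)}\big).
\end{gather*}
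It follows that~\eqref{eq:integral} converges, does not depend on $c$, and defines a tame function. For $z\in U'$ the values $\psi(z-\tau)$ and $\psi(z)$ are integrals of the same function along two lines, between which the only pole is $s=z$. The residue theorem gives $\Delta\psi=\phi$.

For $-t/2\le\Re z\le1-3t/4$ take $c=\max(\Re z+t/2,\,t/4)$. The contour then lies in $S'$ and we may take $\theta=1/4$, which gives the required estimate at such points. On the rest of $S$ it follows from $\psi(z)=\psi(z-\tau)-\phi(z)$.

A tame solution of $\Delta\psi=0$ extends to a holomorphic function of $\zeta=\e(z/\tau)\in\mathbb{C}^\times$. It is $O(|\zeta|^{\gamma})$ both at $0$ and at $\infty$, where $\gamma=1/(2\pi\Re(1/\tau))\in(0,1)$. Hence it is zero.
\end{proof}

Put $x(z):=\e(z)/(1-\e(z))$. This function is tame on $U'$, and
\begin{gather}\label{eq:xbound}
|x(z)|\le C|\tau|^{-1}\min\big(1,e^{-\Im z}\big)\qquad\text{if }\operatorname{dist}(z,\mathbb{Z})\ge|\tau|/30.
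\end{gather}
Define functions $\Psi_u$ on $U$ inductively as follows. For the empty word set $\Psi_1:=1$, and let $\Psi_{uy_j}$ be the tame solution of
\begin{gather}\label{eq:rec}
\Delta\Psi_{uy_j}=\Psi_u\,x^j.
\end{gather}
The integrals~\eqref{eq:integral} converge locally uniformly in $\tau$, so $\Psi_u$ is holomorphic in $(z,\tau)$. Lemma~\ref{lem:solve} and~\eqref{eq:xbound} give
\begin{gather}\label{eq:psibound}
\|\Psi_u\|_S\le(C/|\tau|)^{2|u|},\qquad u\neq1.
\end{gather}
Denote by $\mathcal{V}_i$ the $\mathbb{C}$-span of the $\Psi_u$ with $|u|\le i$, regarded as functions of $(z,\tau)$.

\begin{lemma}\label{lem:closed}
We have $\mathcal{V}_i\mathcal{V}_{i'}\subset\mathcal{V}_{i+i'}$ and $\partial_z\mathcal{V}_i\subset\mathcal{V}_{i+1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rec} and uniqueness, a tame function $\psi$ with $\Delta\psi\in\sum_{j=1}^{i}\mathcal{V}_{i-j}x^j$ belongs to $\mathcal{V}_i$. For $\psi=\Psi_{uy_j}$ and $\psi'=\Psi_{u'y_{j'}}$ we have
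\begin{gather*}
\Delta(\psi\psi')=\Psi_u\psi'x^j+\psi\Psi_{u'}x^{j'}+\Psi_u\Psi_{u'}x^{j+j'},\\
\Delta(\partial_z\psi)=(\partial_z\Psi_u)x^j+2\pi ij\,\Psi_u\big(x^j+x^{j+1}\big).
\end{gather*}
Both claims follow by induction on the weight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fact}}

Set $A(z):=1+\sum_{j\ge1}x(z)^jy_j$ and $\Psi(z):=\sum_u\Psi_u(z)u$. Then~\eqref{eq:rec} reads $\Psi(z-\tau)=\Psi(z)A(z)$, and this equation continues $\Psi$ meromorphically to $\mathbb{C}$. Since $A(z+1)=A(z)$, the function
\begin{gather}\label{eq:B}
B(z):=\Psi(z)\Psi(z+1)^{-1}=\Psi(z)A(z)\Psi(z+1-\tau)^{-1}
\end{gather}
has period $\tau$. We determine it from its polar part, as in the reduction of multitangent functions~\cite{Bo}.

On the strip $|\Re z|\le t/2$ the two outer factors on the right of~\eqref{eq:B} are holomorphic. Hence, for $u\neq1$, the coefficient $B_u$ is a meromorphic function of $\zeta=\e(z/\tau)\in\mathbb{C}^\times$ whose only possible pole is $\zeta=1$, of order at most $|u|$. By tameness it is $O(|\zeta|^\gamma)$ at $0$ and at $\infty$, with $0<\gamma<1$ as above. It is therefore a polynomial in $\zeta/(1-\zeta)$ without constant term. Thus
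\begin{gather}\label{eq:Bpoly}
B(z)=1+\sum_{j\ge1}x(z/\tau)^j\,\tilde y_j,
\end{gather}
where $\tilde y_j\in\mathfrak{A}$ depends on $\tau$ and involves only words of weight at least $j$. For $w=y_{k_1}\cdots y_{k_\ell}$ we define
\begin{gather*}
\tilde w:=\tilde y_{k_1}\cdots\tilde y_{k_\ell},\qquad\Omega_{w,u}:=\big(\tilde w\,\Psi(0)\big)_u.
\end{gather*}
This coefficient vanishes unless $|w|\le|u|$.

\medskip\noindent{\it Proof of $(1)$.} Let $\Im\tau>0$. The product $Y(z):=\cdots A(z+2\tau)A(z+\tau)$ is meromorphic on $\mathbb{C}$, holomorphic for $\Im z>-\Im\tau$, and tends to $1$ uniformly as $\Im z\to+\infty$. It satisfies
\begin{gather*}
Y(z-\tau)=Y(z)A(z),\qquad Y(z+1)=Y(z),\qquad Y(0)=\sum_uZ(u;\e(\tau))\,u.
\end{gather*}
So $P:=Y\Psi^{-1}$ has period $\tau$ and satisfies $P(z+1)=P(z)B(z)$. Modulo $\mathbb{Z}\tau$, the negative integer $-m$ is congruent to a point with real part in $[0,t)$ and with positive imaginary part, which tends to infinity with $m$. Hence $P$ is holomorphic at $-m$, and $P(-m)\to1$. Letting $m\to\infty$ in $P(0)=P(-m)B(-m)\cdots B(-1)$ and using~\eqref{eq:Bpoly}, we obtain
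\begin{gather*}
Y(0)=P(0)\Psi(0)=\sum_wZ(w;\e(-1/\tau))\,\tilde w\,\Psi(0).
\end{gather*}

\noindent{\it Proof of $(2)$.} We use the submultiplicative norm $\|a\|:=\sum_u|a_u|\lambda^{|u|}$ with $\lambda=(|\tau|/C')^2$. For $|X|=2$ the point $z=-\frac{\tau}{2\pi i}\log(1+1/X)$ satisfies $x(z/\tau)=X$ and $|\tau|/30\le|z|\le|\tau|/8$. The points $0$, $z$ and $z+1-\tau$ lie in $S$ and have imaginary parts of modulus at most $1$. If the absolute constant $C'$ is large enough, \eqref{eq:xbound} and~\eqref{eq:psibound} show that $\Psi(0)$, $\Psi(z)$, $\Psi(z+1-\tau)$ and $A(z)$ are within $1/10$ of $1$ in this norm. Then $\|B(z)\|\le2$. Cauchy's inequality on the circle $|X|=2$, applied to~\eqref{eq:Bpoly}, gives $\|\tilde y_j\|\le1$. Hence $\|\tilde w\Psi(0)\|\le2$, which implies~(2).

\medskip\noindent{\it Proof of $(3)$ and of holomorphy.} Let $\mathcal{W}_i$ be the span of the holomorphic functions $\Psi_u(0)\Psi_{u'}(1-\tau)$ of $\tau\in\Sigma$ with $|u|+|u'|\le i$. Then $\dim\mathcal{W}_i\le(i+1)2^i$. By Lemma~\ref{lem:closed} we have $\mathcal{W}_i\mathcal{W}_{i'}\subset\mathcal{W}_{i+i'}$ and $(\Psi^{-1})_u\in\mathcal{V}_{|u|}$.

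Let $p\ge1$. By~\eqref{eq:B}, the coefficient of $z^{-p}$ in the Laurent expansion of $B_u$ at $0$ is a linear combination, with constant coefficients, of the products
\begin{gather*}
\big(\partial_z^{b}\Psi_{u'}\big)(0)\cdot\big(\partial_z^{b'}(\Psi^{-1})_{u''}\big)(1-\tau),\qquad u=u'y_ju'',\quad p+b+b'\le j.
\end{gather*}
It therefore lies in $\mathcal{W}_{|u|-p}$. Since $x^j$ has a pole of exact order $j$ at $0$, comparison of the polar parts in~\eqref{eq:Bpoly} gives $(\tilde y_j)_u\in\sum_{p=j}^{|u|}\tau^{-p}\mathcal{W}_{|u|-p}$. Taking products, we find
\begin{gather*}
\Omega_{w,u}\in\sum_{p=|w|}^{|u|}\tau^{-p}\,\mathcal{W}_{|u|-p}.
\end{gather*}
In particular $\Omega_{w,u}$ is holomorphic on $\Sigma$. The functions in~(3) lie in $\sum_{p=a+1}^{k}\tau^{-p}\mathcal{W}_{k-p}$, whose dimension is at most $\sum_{0\le i<k-a}(i+1)2^i\le k2^{k-a}$.\qed

\section{Valence inequality}\label{sec:val}

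\subsection{Statement}

This section is independent of the previous one. Put $C_0:=10^{33}$.

\begin{theorem}\label{thm:valence}
Let $f,g_1,\dots,g_r$ be holomorphic on the unit disk and let $\Omega_1,\dots,\Omega_r$ be holomorphic on $\Sigma$. Suppose that
\begin{gather}\label{eq:law}
f(\e(\tau))=\sum_{j=1}^{r}\Omega_j(\tau)\,g_j(\e(-1/\tau)),\qquad\tau\in\Sigma,\quad\Im\tau>0.
\end{gather}
Let $M\ge2r$ be an upper bound for $|f|$ and all $|g_j|$ on the disk $|q|\le1-1/(C_0r^5)$, and for all $|\Omega_j|$ on $\{\tau\in\Sigma:|\tau|\ge1/(12r)\}$. If $f\ne0$ and its first non-zero Taylor coefficient has modulus at least $1$, then
\begin{gather*}
\ord f\le C_0\,r^5\log M.
\end{gather*}
\end{theorem}

The idea is as follows. The factors $g_j(\e(-1/\tau))$ do not change when an integer is added to $1/\tau$. So~\eqref{eq:law} forces a linear relation, with slowly varying coefficients, among the values of $f$ at $2r$ such translates. If $v=\ord f$ is very large, these values behave like $\e(v\tau)$ and oscillate with different frequencies. A filter then isolates a single term of the relation and shows that $f/q^v$ is very small on some disk, contrary to Jensen's formula. The relation is built by the usual auxiliary construction of transcendence theory, and the filter is the Gaussian-weighted cardinal sine of sampling theory.

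\subsection{Proof of Theorem~\ref{thm:valence}}

Let $v:=\ord f$ and suppose that $v>C_0r^5\log M$. Put
\begin{gather*}
R:=1-\frac1{C_0r^5},\qquad h(q):=q^{-v}f(q),\qquad L:=\log M+\frac{2v}{C_0r^5}<\frac{3v}{C_0r^5}.
\end{gather*}
Then $|h(0)|\ge1$, and $|h|\le MR^{-v}\le e^L$ on $|q|\le R$ by the maximum principle. We shall prove that
\begin{gather}\label{eq:goal}
v\le10^{32}r^5L,
\end{gather}
which contradicts the upper bound for $L$. Our parameters are
\begin{gather*}
\rho:=10^{-5},\quad\varepsilon:=10^{-11},\quad n:=2r,\quad N:=\Big\lceil\frac{2\pi\varepsilon v}{n^2}\Big\rceil,\quad\delta:=\frac{\varepsilon}{4n},\quad\Lambda:=\frac{v\delta}{36n^2}.
\end{gather*}
Since $2\pi\varepsilon v/n^2\ge1$, we have $N\le4\pi\varepsilon v/n^2$. It follows that
\begin{gather}\label{eq:param}
\Lambda\le N,\qquad96N\delta/\rho\le96\cdot144\pi(\varepsilon/\rho)\Lambda\le\Lambda/20.
\end{gather}

In what follows $m$ runs over the $n$ integers with $3n\le m<4n$. For complex $\xi$ with $|\xi|\le1$ set
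\begin{gather*}
\tau_m(\xi):=\frac1{m-n\xi-i\varepsilon}=\theta_m(\xi)+i\eta_m(\xi),\\
\theta_m:=\frac{m-n\xi}{(m-n\xi)^2+\varepsilon^2},\qquad\eta_m:=\frac{\varepsilon}{(m-n\xi)^2+\varepsilon^2}.
\end{gather*}
Because $|n\xi+i\varepsilon|\le3n/2\le m/2$, we have
\begin{gather}\label{eq:tau}
|\arg\tau_m|\le\frac\pi6,\qquad\frac1{6n}\le|\tau_m|\le\frac2{3n}.
\end{gather}
In particular $\tau_m\in\Sigma$ and $|\Omega_j(\tau_m)|\le M$. The functions $\theta_m$ and $\eta_m$ are holomorphic, they are positive for real $\xi$, and $|2\pi v\eta_m|\le N$.

\medskip\noindent{\it Step $1$. An approximate relation.}
As $n(N+1)>2Nr$, there are polynomials $c_m(\xi)$ of degree at most $N$, not all zero, such that each of the $r$ functions $\sum_mc_m\Omega_j(\tau_m)$ vanishes to order at least $2N$ at $\xi=0$. Normalize them so that the largest value of $|c_m(\xi)|$, over all $m$ and all $\xi\in[-\rho,\rho]$, is $1$. Bernstein's inequality for the growth of a polynomial off an interval gives
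\begin{gather}\label{eq:bern}
|c_m(\xi)|\le(1+2|\xi|/\rho)^N,\qquad\xi\in\mathbb{C}.
\end{gather}
By the Schwarz lemma on the unit disk, for $|\xi|\le3\rho$ we have
\begin{gather*}
\Big|\sum_mc_m\Omega_j(\tau_m)\Big|\le nM(3/\rho)^N(3\rho)^{2N}\le nMe^{-6N}.
\end{gather*}
For real $\xi$ we have $\Im\tau_m>0$, and $\e(-1/\tau_m)=\e(n\xi+i\varepsilon)$ does not depend on $m$. Its modulus is $e^{-2\pi\varepsilon}\le R$. Hence~\eqref{eq:law} yields
\begin{gather}\label{eq:small}
\Big|\sum_mc_m(\xi)f(\e(\tau_m(\xi)))\Big|\le rnM^2e^{-6N}\le e^{4L-6N},\qquad-3\rho\le\xi\le3\rho.
\end{gather}

\noindent{\it Step $2$. Choice of a small square.}
Put $b_m:=c_m\exp(-2\pi v\eta_m-2N\xi^2/\rho^2)$. Let $\beta=|b_l(\xi_0)|$ be the largest value of $|b_m(\xi)|$ over all $m$ and all $\xi\in[-3\rho,3\rho]$. The normalization gives $\beta\ge e^{-3N}$. For real $\xi$ with $2\rho\le|\xi|\le3\rho$, the estimate~\eqref{eq:bern} gives $|b_m|\le7^Ne^{-8N}<\beta$. Therefore $|\xi_0|<2\rho$. On the complex disk $|\xi|\le3\rho$ we have $|b_m|\le7^Ne^{19N}\le\beta e^{24N}$.

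Apply the two-constants theorem to the upper and lower halves of the disk $|\xi-\xi_0|\le\rho$. The harmonic measure of the semicircle at $\xi$ is at most $\frac4\pi\arctan(|\xi-\xi_0|/\rho)$, so
\begin{gather*}
|b_m(\xi)|\le\beta\exp\big(48N|\xi-\xi_0|/\rho\big).
\end{gather*}

From now on we write $\xi=\xi_0+\delta s$, where $s$ lies in the square $Q:=\{|\Re s|\le1,\ |\Im s|\le1\}$. On $Q$ we have $\Im\tau_m=(\varepsilon+n\Im\xi)|\tau_m|^2\ge\varepsilon/(48n^2)$, and so $|\e(\tau_m)|\le R$. Set $h_m:=h(\e(\tau_m))$. Using~\eqref{eq:param} we get
\begin{gather}\label{eq:bh}
|b_mh_m|\le\beta':=\beta e^{L+\Lambda/20}\qquad\text{on }Q.
\end{gather}
Define holomorphic functions of $s\in Q$ by
\begin{gather*}
\Phi_m:=b_mh_m\,\e\big(v(\theta_m-\theta_l)\big)=\e(-v\theta_l)\,e^{-2N\xi^2/\rho^2}\,c_m\,f(\e(\tau_m)).
\end{gather*}
From~\eqref{eq:small}, $\beta\ge e^{-3N}$ and $\Lambda\le N$ we obtain
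\begin{gather}\label{eq:sumPhi}
\Big|\sum_m\Phi_m(s)\Big|\le\beta e^{4L-3\Lambda},\qquad-1\le s\le1.
\end{gather}

\noindent{\it Step $3$. Separation of frequencies.}
We have
\begin{gather*}
\frac{d}{d\xi}(\tau_m-\tau_l)=n(l-m)\big(\tau_m^2\tau_l+\tau_m\tau_l^2\big).
\end{gather*}
On $Q$ the arguments of $\tau_m$ and $\tau_l$ are smaller than $\pi/9$ in modulus. By~\eqref{eq:tau}, for $m<l$ the real part of this derivative is at least $1/(216n^2)$. The same holds with $-\varepsilon$ in place of $\varepsilon$. Averaging the two inequalities, we see that it also holds for $\theta_m-\theta_l$, which is real on the real axis. For $m>l$ the sign is reversed. Since $2\pi/216\ge1/36$, integration in the vertical direction and~\eqref{eq:bh} give
\begin{gather}\label{eq:decay}
|\Phi_m(s)|\le\beta'e^{-\Lambda|\Im s|}\qquad\text{if }m<l,\ \Im s\ge0,\quad\text{or if }m>l,\ \Im s\le0.
\end{gather}

Fix $a\in\mathbb{C}$ with $|a|\le1/4$, and consider the entire function
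\begin{gather*}
K(s):=\frac{\sin(\Lambda(s-a)/2)}{\pi(s-a)}\,e^{-\Lambda s^2/4}.
\end{gather*}
Let $\Gamma_+$ and $\Gamma_-$ be the paths from $-1$ to $1$ along the upper and the lower half of the boundary of~$Q$. Each has length $4$, and on each of them
\begin{gather}\label{eq:gauss}
|s-a|\ge3/4,\qquad\big|e^{-\Lambda s^2/4}\big|\,e^{-\Lambda|\Im s|/2}\le e^{-\Lambda/4}.
\end{gather}
For $m<l$ move the integral $\int_{-1}^1K\Phi_m\,ds$ to $\Gamma_+$, and for $m>l$ move it to $\Gamma_-$. The sine has modulus at most $e^{\Lambda|\Im s|/2+\Lambda/8}$. By~\eqref{eq:decay} and~\eqref{eq:gauss}, each of these integrals has modulus at most $2\beta'e^{-\Lambda/8}$.

For $m=l$ move the integral to $\Gamma_-$, write the sine as a difference of two exponentials, and move the part containing $e^{i\Lambda(s-a)/2}$ to $\Gamma_+$. The pole at $s=a$ contributes $e^{-\Lambda a^2/4}\Phi_l(a)$. By~\eqref{eq:bh} and~\eqref{eq:gauss}, the two remaining integrals together have modulus at most $2\beta'e^{-\Lambda/8}$. Summing over $m$, we find
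\begin{gather*}
\big|e^{-\Lambda a^2/4}\Phi_l(a)\big|\le\Big|\int_{-1}^1K\sum_m\Phi_m\,ds\Big|+2n\beta'e^{-\Lambda/8}.
\end{gather*}
On $[-1,1]$ we have $|K|\le\Lambda e^{\Lambda/8}/(2\pi)$, so by~\eqref{eq:sumPhi} the first term on the right is at most $\beta e^{4L-\Lambda}$. Finally $|e^{\Lambda a^2/4}|\le e^{\Lambda/64}$, $2n\le e^{2L}$ and $\frac1{64}+\frac1{20}-\frac18<-\frac1{20}$. We conclude that
\begin{gather}\label{eq:one}
|b_lh_l|=|\Phi_l|\le\beta e^{5L-\Lambda/20}\qquad\text{on the disk }E:=\{|\xi-\xi_0|\le\delta/4\}.
\end{gather}

\noindent{\it Step $4$. Jensen's formula.}
Put $J(\tau):=L-\log|h(\e(\tau))|$. Since $\log|b_l|$ is subharmonic, its area mean over $E$ is at least $\log\beta$. By~\eqref{eq:one}, the mean of $J(\tau_l)$ over $E$ is therefore at least $\Lambda/20-4L$.

On the other hand, $J\ge0$ in the half-plane $|\e(\tau)|\le R$. By Jensen's formula and $|h(0)|\ge1$, its integral over any horizontal segment of length $1$ in that half-plane is at most $L$. The map $\tau_l$ is injective, and $1/(36n)\le|d\tau_l/d\xi|\le1/n$ by~\eqref{eq:tau}. Thus $\tau_l(E)$ has diameter at most $\delta/(2n)$, and the area integral of $J$ over it is at most $L\delta/(2n)$. Changing variables, we obtain
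\begin{gather*}
\frac{\Lambda}{20}-4L\le\frac{16}{\pi\delta^2}\,(36n)^2\,\frac{L\delta}{2n}\le\frac{2\cdot10^4\,n^2L}{\varepsilon}.
\end{gather*}
Hence $\Lambda\le10^6n^2L/\varepsilon$. As $v=144n^3\Lambda/\varepsilon$ and $n=2r$, this proves~\eqref{eq:goal}.\qed

\section{Linear relations among the $q$MZVs}\label{sec:rel}

\subsection{Sturm bound}

\begin{theorem}\label{thm:sturm}
Every non-zero element $f$ of the complex span of $\mathcal{Z}_{\le k}$ satisfies
\begin{gather*}
\ord f\le C\min\big(12^k,\ k^2d_k^6\big).
\end{gather*}
\end{theorem}

We first prove a bound which depends on the size of the coefficients. Put
\begin{gather*}
r_k:=\min\big(d_k,\ \lfloor(k+2)2^{k/2}\rfloor\big).
\end{gather*}

\begin{proposition}\label{prop:height}
Let $f=\sum_{|u|\le k}c_uZ(u;q)\neq0$ with $c_u\in\mathbb{Z}$, and put $H:=\sum_u|c_u|$. Then $\ord f\le Cr_k^5(\log H+k^2)$.
\end{proposition}

\begin{proof}
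Any finite family of vectors contains a basis of its span in which all members of the family have coordinates of modulus at most $1$. Indeed, by Cramer's rule it suffices to choose the basis so that the modulus of its determinant is maximal.

By Theorem~\ref{thm:fact}\,(1),
\begin{gather*}
f(\e(\tau))=\sum_{w,u}c_u\,\Omega_{w,u}(\tau)\,Z(w;\e(-1/\tau)).
\end{gather*}
We regroup this sum in two ways. Expressing all $Z(w;q)$ in a basis as above gives an identity~\eqref{eq:law} with $d_k$ terms. Alternatively, let $a=\lceil k/2\rceil$. Keep one term for each of the $2^a$ words with $|w|\le a$, and express the $\Omega_{w,u}$ with $|w|>a$ in a basis as above. By Theorem~\ref{thm:fact}\,(3) this gives at most $2^a+k2^{k-a}\le(k+2)2^{k/2}$ terms.

Adding zero terms if necessary, we obtain~\eqref{eq:law} with $r=r_k$. Each $\Omega_j$ is a linear combination of the $\Omega_{w,u}$, each $g_j$ is a linear combination of the $Z(w;q)$, and in both cases the moduli of the coefficients add up to at most $2^kH$. By~\eqref{eq:growth} and Theorem~\ref{thm:fact}\,(2) we may take $M=H(Cr_k)^{10k}$. The leading coefficient of $f$ is a non-zero integer, so Theorem~\ref{thm:valence} applies. Since $r_k\le2^k$, we have $\log M\le\log H+Ck^2$.
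\end{proof}

The dependence on $H$ is removed by the next lemma.

\begin{lemma}\label{lem:cramer}
Let $F_1,\dots,F_s\in\mathbb{Z}[[q]]$ converge and satisfy $|F_i(q)|\le(1-|q|)^{-\kappa}$ on the unit disk. Suppose that some complex linear combination of them has finite order $v$. Then there is a combination $\sum_ic_iF_i$ of order $v$ with $c_i\in\mathbb{Z}$ and $\sum_i|c_i|\le\big(3s(v+1)^\kappa\big)^s$.
\end{lemma}

\begin{proof}
By Cauchy's inequality, the coefficients of $q^0,\dots,q^v$ in $F_i$ have modulus at most $A:=3(v+1)^\kappa$. Consider the linear system which says that the first $v$ coefficients of $\sum_i c_iF_i$ vanish. Its rank is less than $s$. By Cramer's rule its solution space has a basis of integer vectors with entries of modulus at most $(s-1)!\,A^{s-1}$. For one of these vectors the coefficient of $q^v$ is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sturm}]
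Let $v=\ord f$. By Theorem~\ref{thm:HMW}, the space $\mathcal{Z}_{\le k}$ has a basis consisting of $d_k$ series $Z(w;q)$. Apply Lemma~\ref{lem:cramer} to this basis with $\kappa=2k$. We obtain an integer combination of order $v$ with $\log H\le Ckd_k\log(v+2)$. Note that $d_k>k$, because $\ord Z(y_j;q)=j$. Hence Proposition~\ref{prop:height} gives
\begin{gather*}
v\le Ckd_kr_k^5\log(v+2).
\end{gather*}
Since $kd_kr_k^5\le2^{7k}$, this implies $\log(v+2)\le Ck$, and so $v\le Ck^2d_kr_k^5$. The right hand side is at most $Ck^2d_k^6$. It is also at most $Ck^2(k+2)^52^{7k/2}\le C\cdot12^k$, because $2^{7/2}<12$.
\end{proof}

\begin{corollary}
The dimension $d_k$, and a basis of the space of all $\mathbb{Q}$-linear relations among the $q$MZVs of weight at most $k$, can be computed deterministically in time polynomial in $2^k$. The same holds for the modified $q$MZVs $\bar\zeta_q$.
\end{corollary}

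\begin{proof}
By Theorem~\ref{thm:sturm}, the relations form the kernel of the matrix of the first $C\cdot12^k$ Fourier coefficients. There are at most $3^k$ series, and the entries are integers with $O(k^2)$ digits. They are computed by evaluating the nested sums one variable at a time in truncated power series. The kernel of an integer matrix can be found in polynomial time.
\end{proof}

\subsection{Multiplicity estimate}

Theorem~\ref{thm:sturm}, applied to a polynomial of degree $N$ in given $q$MZVs, yields a bound exponential in $N$. The valence inequality yields a polynomial bound, as Nesterenko's estimate~\cite{N} does for quasimodular forms, although our exponent is larger.

\begin{theorem}\label{thm:mult}
Let $D,N\ge2$. Let $f\ne0$ be a complex polynomial in $q$ and in elements of $\mathcal{Z}_{\le k}$, of degree at most $D$ in $q$ and of total degree at most $N$ in the other variables. Then
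\begin{gather*}
\ord f\le C_k\,N^{6d_k}D\log D.
\end{gather*}
\end{theorem}

\begin{proof}
Choose a basis $F_1=1,F_2,\dots,F_{d_k}$ of $\mathcal{Z}_{\le k}$ among the $Z(w;q)$. Let $g_1,\dots,g_r$ be the monomials of degree $N$ in the $F_i$, so that $r\le(N+1)^{d_k-1}$. Then $f$ is a linear combination of the series $q^ig_j$ with $0\le i\le D$. Put $v=\ord f$. By Lemma~\ref{lem:cramer} with $\kappa=2kN$, we may assume that the coefficients are integers and that the sum $H$ of their moduli satisfies
\begin{gather*}
\log H\le C_k\,rDN\log\big(DN(v+2)\big).
\end{gather*}
By Theorem~\ref{thm:fact}, each $F_i(\e(\tau))$ is a linear combination of the $F_j(\e(-1/\tau))$ whose coefficients are holomorphic on $\Sigma$ and bounded by $C_k|\tau|^{-2k}$. Multiply these identities, and absorb the powers $\e(\tau)^i$ into the coefficients. These powers are bounded by $e^{\pi D}$ on $\Sigma$. We obtain~\eqref{eq:law} with the above $g_j$ and with $\log M\le\log H+\pi D+C_kN\log(2r)$. Theorem~\ref{thm:valence} now gives $v\le C_kr^6DN\log(DN(v+2))$. Hence $v\le C_kN^{6d_k-5}D\log(DN)$, which implies the claim.
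\end{proof}

\subsection{Relations at a fixed value of $q$}

In~\cite{T1} the parameter $q$ is a fixed complex number, and the values of the series might then satisfy additional relations. We cannot exclude this. We show that at $q=1/p$ any such relation must have very large coefficients.

\begin{theorem}
For each $k$ there are $c>0$ and $p_0$ with the following property. Let $p\ge p_0$ be an integer, and suppose that $\sum_{|u|\le k}c_uZ(u;1/p)=0$ with integers $|c_u|\le\exp(p^{c})$. Then there are polynomials $P_u\in\mathbb{Q}[q]$ such that $P_u(1/p)=c_u$ and $\sum_uP_u(q)Z(u;q)=0$ identically.
\end{theorem}

\begin{proof}
The $\mathbb{Q}[q]$-module generated by the $Z(u;q)$ with $|u|\le k$ is torsion-free, hence free. Fix a basis $F_1,\dots,F_s$ consisting of $\mathbb{Z}[q]$-linear combinations of the $Z(u;q)$, and write $\sum_uc_uZ(u;q)=\sum_iQ_i(q)F_i$. If all $Q_i(1/p)$ vanish, this sum equals $(1-pq)\sum_uQ'_uZ(u;q)$ for some $Q'_u\in\mathbb{Q}[q]$, and we take $P_u=c_u-(1-pq)Q'_u$.

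Otherwise, clearing denominators in the $Q_i(1/p)$, we obtain integers $a_i$, not all zero, such that $|a_i|\le p^{C_k}\exp(p^c)$ and $F:=\sum_ia_iF_i$ vanishes at $1/p$. The series $G:=F/(1-pq)$ has integer coefficients and is holomorphic on the unit disk. For $D\ge2$ let $\mathcal{L}$ be the lattice generated by $q^DG$ and the series $q^jF_i$ with $0\le j<D$. These $sD+1$ series are linearly independent, since the coordinates $a_iq^D/(1-pq)$ of $q^DG$ are not all polynomials. We estimate the covolume of $\mathcal{L}$ for the normalized $L^2$-norm on the circle $|q|=1-1/D$.

The difference $q^DG-p^{-D}G$ is $F$ times a polynomial of degree $D-1$, so it lies in the real span of the other generators. For $p\ge4$ we have $|1-pq|\ge1$ on the circle. Hadamard's inequality and~\eqref{eq:growth} give
\begin{gather*}
\operatorname{covol}\mathcal{L}\le D^{C_kD}\,p^{C_k-D}\exp(p^c).
\end{gather*}
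On the other hand, applying Theorem~\ref{thm:mult} after multiplication by $1-pq$, we see that every non-zero element of $\mathcal{L}$ has order at most $C_kD\log D$. The lattice has a basis whose elements have distinct orders $v_j$, and their leading coefficients are non-zero integers. Orthogonal projection onto the span of the monomials $q^{v_j}$ shows that
\begin{gather*}
\operatorname{covol}\mathcal{L}\ge\prod_j(1-1/D)^{v_j}\ge D^{-C_kD}.
\end{gather*}
Therefore $(D-C_k)\log p\le C_kD\log D+p^c$, with a constant $C_k$ independent of $c$, $p$ and $D$. For $c=1/(4C_k)$ and $D=\lceil p^c\rceil$ this fails when $p$ is large.
\end{proof}

\end{document}
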